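\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\SK}{\mathscr{K}}
\newcommand{\SL}{\mathscr{L}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Mixed character sums beyond the Weyl barrier]{Mixed character sums with a quadratic phase\\ beyond the Weyl barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a non-principal character modulo a prime $p$. Weyl differencing and Weil's theorem bound $\sum_{n\le p}\chi(n)e(\alpha n^2+\beta n)$ by $p^{3/4+\eps}$, uniformly in the real numbers $\alpha$ and $\beta$. We lower the exponent to $3/4-1/192$ and prove a corresponding bound for intervals of any length and position. As an application, we find primitive roots in quadratic Bohr sets with fewer than $p^{3/4}$ elements.
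\end{abstract}

\maketitle

\section{Introduction}

How strongly can a Dirichlet character correlate with a polynomial phase? Let $\chi$ be a non-principal character modulo a prime $p$, and write $e(x)=e^{2\pi ix}$. For linear phases the P\'olya--Vinogradov method gives
\begin{equation*}
\sum_{M<n\le M+N}\chi(n)e(\beta n)\ll p^{1/2}\log p+Np^{-1/2}
\end{equation*}
for all real $\beta$. When $N\ge p$, this is optimal up to the logarithm.

Our subject is the next case,
\begin{equation}\label{eq:sharp}
S^\sharp(N)=\sum_{M<n\le M+N}\chi(n)\,e(\alpha n^2+\beta n),
\end{equation}
where $\alpha,\beta,M$ are arbitrary real numbers and $N\ge1$. Most of the work will be done with the smoothed sum
\begin{equation}\label{eq:smooth}
S(N)=\sum_{n\in\BZ}\chi(n)\,e(\alpha n^2+\beta n)\,e^{-\pi(n-M)^2/N^2}.
\end{equation}

If $p\alpha$ is an integer, then completion and Weil's theorem apply directly. For general $\alpha$ one first performs a Weyl differencing, and the outcome is the well-known estimate
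\begin{equation}\label{eq:weyl}
S^\sharp(N)\ll_\eps \big(N^{1/2}p^{1/4}+Np^{-1/2}\big)(Np)^\eps .
\end{equation}
In particular $S^\sharp(p)\ll p^{3/4+\eps}$, whereas square-root cancellation would give $p^{1/2+\eps}$.

For short sums, better estimates come from the method of Burgess \cite{Burgess}. It was adapted to real polynomial phases by Enflo \cite{Enflo}, Chang \cite{Chang-mixed}, Heath-Brown and Pierce \cite{HBP}, and Kerr \cite{Kerr}. In the quadratic case, Heath-Brown and Pierce proved that
\begin{equation}\label{eq:HBP}
S^\sharp(N)\ll_{r,\eps} N^{1-\frac1r}p^{\frac{r-2}{4r(r-3)}+\eps}
\end{equation}
for integers $r\ge4$ and $N<p^{1/2+1/(4r-12)}$. No choice of $r$ improves on \eqref{eq:weyl} once $N\ge p^{7/12}$. As far as we know, \eqref{eq:weyl} has remained the best uniform bound for such $N$, including the basic case $N=p$.

The purpose of this paper is to lower the exponent $1/4$ in \eqref{eq:weyl}.

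\subsection*{A sum over an ellipse}

We open $|S(N)|^2$ and apply the Poisson summation, but we do not take absolute values afterwards. The result is an exact formula (Proposition \ref{prop:identity}) of the shape
\begin{equation*}
|S(N)|^2\approx\frac{N}{\sqrt p}\sum_{(m,j)\in\mathcal E}\pm K(mj).
\end{equation*}
Here $K$ is a bounded exponential sum modulo $p$, and $\mathcal E$ is an ellipse of area about $p$. The real parameters affect only the position and shape of $\mathcal E$. The first term of \eqref{eq:weyl} corresponds to the trivial bound for the sum over $\mathcal E$.

To find cancellation in this sum, we replace $v=(m,j)$ by $v+yw$, where $y$ is a small integer and $w$ runs over the lattice points of a smaller ellipse. There are almost $p^2$ pairs $(v,w)$. For a general function of $(m,j)$ they would have to be viewed in $\BF_p^4$, and $p^2$ points are too few for square-root cancellation in four variables to help. However, since $\chi$ is multiplicative, our function depends only on the product $mj$. So the pair $(v,w)$ enters only through a quadratic polynomial in $y$, that is, through a point of $\BF_p^3$. The saving comes from the gap between $p^2$ and $p^{3/2}$.

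The ingredients have well-known origins. The function $K(mj)$ is essentially the finite Wigner function of $\chi$, and the dependence of such functions on a single quadratic form is familiar from the quantum cat map; see \cite{DGI,KR}. The shift is that of Burgess, Karatsuba, and Friedlander--Iwaniec \cite{FI}. It was used for characters of binary quadratic forms by Chang \cite{Chang-Fp2} and Heath-Brown \cite{HB}, and for bilinear forms with kernel $K(mn)$ over rectangles by Kowalski--Michel--Sawin \cite{KMS} and Fouvry--Kowalski--Michel--Sawin \cite{FKMS}. We estimate the resulting complete sums by Xu's method \cite{Xu} of deducing a stratification from a moment bound, following the way in which it is combined with the Goursat--Kolchin--Ribet criterion in \cite{FKMS}.

\subsection*{Main results}

\begin{thm}\label{thm:main}
Let $\chi$ be a non-principal character modulo a prime $p$. For all real $\alpha,\beta,M$, all $N\ge1$ and all $\eps>0$,
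\begin{equation}\label{eq:main}
\sum_{M<n\le M+N}\chi(n)e(\alpha n^2+\beta n)\ll\Big(N^{\frac12}p^{\frac14-\frac1{192}}+Np^{-\frac12}\Big)(Np)^\eps,
\end{equation}
where the implied constant depends only on $\eps$. The same bound holds for $S(N)$.
\end{thm}

\begin{cor}\label{cor:phase}
Let $T\ge1$, and let $f\in C^3([M,M+N])$ be real-valued with $|f'''|\le T/N^3$. Then
\begin{equation*}
\sum_{M<n\le M+N}\chi(n)e(f(n))\ll_\eps\Big(N^{\frac12}T^{\frac16}p^{\frac14-\frac1{192}}+Np^{-\frac12}\Big)(Np)^\eps .
\end{equation*}
\end{cor}

No Diophantine condition is imposed on $\alpha$. The bound \eqref{eq:main} saves a power over both \eqref{eq:weyl} and \eqref{eq:HBP} for $p^{109/192+\eps}\le N\le p^{3/2-\eps}$. It is still far from square-root cancellation, and we do not treat composite moduli or general polynomials of higher degree.

\subsection*{Examples}

For the Legendre symbol over a full period, we obtain
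\begin{equation*}
\sup_{\alpha,\beta\in\BR}\bigg|\sum_{n=1}^{p}\Big(\frac np\Big)e(\alpha n^2+\beta n)\bigg|\ll_\eps p^{\frac{143}{192}+\eps}.
\end{equation*}

The term $Np^{-1/2}$ cannot be removed, since for $\alpha=0$ and $\beta=1/p$ every full period contributes the same Gauss sum. Hence Theorem \ref{thm:main} determines $\sup_{\alpha,\beta}|S^\sharp(N)|$ up to a factor $N^\eps$ for all $N\ge p^{3/2-1/96}$. The estimate \eqref{eq:weyl} does so only for $N\ge p^{3/2}$.

For even $\chi$, the theta series $\theta_\chi(z)=\sum_n\chi(n)e(n^2z)$ is a special case of \eqref{eq:smooth}. Thus $y^{1/4}\theta_\chi(x+iy)\ll p^{1/4-1/192+\eps}$ for all real $x$ and $p^{-2}\le y\le1/2$.

\subsection*{Application: primitive roots in quadratic Bohr sets}

For real $\alpha,\beta,\gamma$, put
\begin{equation*}
\mathcal B(\eta)=\{1\le n<p:\ \|\alpha n^2+\beta n+\gamma\|\le\eta\}.
\end{equation*}
We prove the following in \S\ref{sec:roots}. The same argument with \eqref{eq:weyl} would require $p^{3/4+\eps}$ elements.

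\begin{thm}\label{thm:roots}
Let $\eps>0$, let $p$ be sufficiently large in terms of $\eps$, and let $0<\eta\le1/4$. If $|\mathcal B(\eta)|\ge p^{3/4-1/192+\eps}$, then $\mathcal B(2\eta)$ contains a primitive root modulo $p$.
\end{thm}

\subsection*{Notation}
We may and do assume that $p$ exceeds a suitable absolute constant. The letter $q$ denotes a power of $p$, and $\mathcal P_q$ is the space of polynomials of degree at most $2$ over $\BF_q$. We write $\overline a$ for the inverse of $a$ modulo $p$, and $\|x\|$ for the distance from $x$ to the nearest integer. Sheaves are $\overline{\BQ}_\ell$-sheaves for a prime $\ell\ne p$, and $\overline{\BQ}_\ell$ is identified with $\mathbb C$.

\section{The exponential sum $K$}

Let $\psi(x)=e(\overline2x/p)$. We extend $\chi$ and $\psi$ to characters $\chi_q$ and $\psi_q$ of $\BF_q$ by the norm and the trace, with $\chi_q(0)=0$. For $u,x\in\BF_q$ define
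\begin{equation}\label{eq:K}
\kappa_q(u)=\chi_q(1+u)\overline{\chi}_q(1-u),\qquad K_q(x)=\frac1{\sqrt q}\sum_{u\in\BF_q}\kappa_q(u)\psi_q(xu).
\end{equation}
The subscript is dropped when $q=p$. Since $\overline{\kappa_q(u)}=\kappa_q(-u)$, the function $K_q$ is real. The map $u\mapsto(1+u)/(1-u)$ is a bijection from $\BF_p\smallsetminus\{1\}$ to $\BF_p\smallsetminus\{-1\}$, so
\begin{equation}\label{eq:K0}
K(0)=-\chi(-1)/\sqrt p .
\end{equation}

\begin{lem}\label{lem:sheaf}
There is a sheaf $\SK$ on $\BA^1_{\BF_p}$, with trace function $-\sqrt q\,K_q$ on $\BF_q$, having the following properties.

{\rm(1)} On $\mathbb G_m$ it is lisse of rank $2$, pure of weight $1$ and geometrically irreducible. In particular, $|K_q|\le2$.

{\rm(2)} Its local monodromy at $0$ is unipotent and non-trivial.

{\rm(3)} The wild inertia group at $\infty$ acts as on $\SL_{\psi(x)}\oplus\SL_{\psi(-x)}$.

{\rm(4)} Its geometric monodromy group contains $\mathrm{SL}_2$.
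\end{lem}

\begin{proof}
The Kummer sheaf $\SL_{\chi((1+u)/(1-u))}$ is tamely and non-trivially ramified at $u=\pm1$, and unramified at all other points including $\infty$. Let $\SK$ be its Fourier transform. Then (1)--(3) are instances of the theory of Deligne and Laumon, for which see \cite[\S\S 7.3--7.5, 7.9]{ESDE}. The two singular points $\pm1$ account for the rank and for (3), and the trivial monodromy at $u=\infty$ produces a unipotent block of size $2$ at $x=0$. This block is reflected in the drop of weight in \eqref{eq:K0}.

By (1), the geometric monodromy group is a reductive subgroup of $\mathrm{GL}_2$. By (2), its identity component is not a torus. This proves (4).
\end{proof}

\begin{lem}\label{lem:line}
If $P\in\mathcal P_p$ is not a non-zero constant, then for all $c\in\BF_p$,
\begin{equation*}
\sum_{t\in\BF_p}K(P(t))\psi(ct)\ll\sqrt p .
\end{equation*}
\end{lem}

\begin{proof}
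For $P=0$ use \eqref{eq:K0}, and for $\deg P=1$ use \eqref{eq:K} and orthogonality. In the remaining case we may translate $t$ so that $P=At^2+C$ with $A\ne0$. Insert \eqref{eq:K}. The term $u=0$ contributes at most $\sqrt p$. After evaluating the Gauss sum over $t$, the other terms contribute a number of modulus one times
\begin{equation*}
\sum_{u\ne0}\kappa(u)\Big(\frac up\Big)\psi\big(Cu-c^2\,\overline{4Au}\big).
\end{equation*}
The summand comes from a rank one sheaf of bounded conductor which is ramified at $u=1$. So the sum is $O(\sqrt p)$ by Weil's bound.
\end{proof}

\section{A moment estimate}

The aim of this section is the following bound.

\begin{prop}\label{prop:moment}
For $1\le Y\le p^{1/8}$, we have
\begin{equation*}
\sum_{P\in\mathcal P_p}\bigg|\sum_{1\le y\le Y}K(P(y))\bigg|^{24}\ll p^{9/2},
\end{equation*}
with an absolute implied constant.
\end{prop}

\subsection{Sums of products in one variable}

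Call $(P_1,\dots,P_8)\in\mathcal P_q^8$ \emph{paired} if every non-constant $P_i$ is equal to $\pm P_j$ for some $j\ne i$. In such a tuple, each class of non-constant polynomials up to sign occupies at least two places and can be chosen in $O(q^3)$ ways. Each constant can be chosen in $q$ ways. Hence there are $O(q^{12})$ paired tuples.

\begin{lem}\label{lem:products}
If $(P_1,\dots,P_8)\in\mathcal P_q^8$ is not paired, then
\begin{equation*}
\sum_{y\in\BF_q}\prod_{j=1}^8K_q(P_j(y))\ll\sqrt q .
\end{equation*}
\end{lem}

\begin{proof}
Let $J$ be the set of $j$ for which $P_j$ is non-constant. The factors with $j\notin J$ are bounded constants and may be ignored. We may assume that $1\in J$ and that $P_1\ne\pm P_j$ for $j\neq1$. Let $U\subset\BA^1_{\BF_q}$ be the complement of the zeros of the $P_j$ with $j\in J$, and put $\SK_j=P_j^*\SK$. These sheaves are lisse on $U$. Pulling back by a non-constant map does not change the identity component of the geometric monodromy group, so the group of each $\SK_j$ contains $\mathrm{SL}_2$.

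Write $\Ad\SK_j$ for the sheaf of endomorphisms of trace zero. We claim that $\Ad\SK_1$ and $\Ad\SK_j$ are not geometrically isomorphic for $j\ne1$. Suppose they are. By Lemma \ref{lem:sheaf} (3), the wild inertia group at $\infty$ acts on $\Ad\SK_j$ by the trivial character and the characters $\SL_{\psi(\pm2P_j)}$. Now $\SL_{\psi(R)}$ is wildly ramified at $\infty$ whenever $0<\deg R<p$. Therefore $P_1\mp P_j$ is constant for one choice of sign. By Lemma \ref{lem:sheaf} (1) and (2), the finite points at which $\Ad\SK_j$ is ramified are exactly the zeros of $P_j$. So $P_1$ and $P_j$ have a common zero, and the constant vanishes. This contradicts $P_1\neq\pm P_j$ and proves the claim.

We conclude by the Goursat--Kolchin--Ribet argument (compare \cite[\S1.8]{ESDE}). Let $G$ be the geometric monodromy group of $\bigoplus_{j\in J}\SK_j$. It is reductive, so the derived algebra $\mathfrak g$ of its Lie algebra is semisimple. The $j$-th projection maps $\mathfrak g$ onto $\mathfrak{sl}_2$. It therefore kills all the simple ideals but one, say $\mathfrak g_j$, and identifies $\mathfrak g_j$ with $\Ad\SK_j$ as a representation of $G$. By the claim, $\mathfrak g_1\ne\mathfrak g_j$ for $j\ne1$. Thus $\mathfrak g_1$ acts on $\mathscr F=\bigotimes_{j\in J}\SK_j$ by a multiple of the standard representation, and $H^2_c(U_{\overline\BF_q},\mathscr F)=0$.

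The rank, the number of singularities and the Swan conductors of $\mathscr F$ are bounded, and hence so is $\dim H^1_c(U_{\overline\BF_q},\mathscr F)$. The trace formula and Deligne's theorem \cite[3.3.1]{Deligne} now bound the sum over $U(\BF_q)$ by $O(\sqrt q)$. The omitted points contribute $O(1)$.
\end{proof}

\subsection{Sums of products in three variables}

For $\by\in\BF_q^{24}$ set
\begin{equation*}
\Sigma_q(\by)=\sum_{P\in\mathcal P_q}\prod_{i=1}^{24}K_q(P(y_i)).
\end{equation*}
This is a real number. Exchanging the order of summation and applying Lemma \ref{lem:products}, we find that
\begin{equation}\label{eq:eighth}
\begin{split}
\sum_{\by\in\BF_q^{24}}\Sigma_q(\by)^8&=\sum_{P_1,\dots,P_8\in\mathcal P_q}\bigg(\sum_{y\in\BF_q}\prod_{j=1}^8K_q(P_j(y))\bigg)^{24}\\
&\ll q^{12}\cdot q^{24}+q^{24}\cdot q^{12}\ll q^{36}.
\end{split}
\end{equation}
On the other hand, inserting \eqref{eq:K} and summing over the three coefficients of $P$ gives
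\begin{equation*}
\Sigma_q(\by)=q^{-9}\,T_q(\by),\qquad T_q(\by)=\sum_{\substack{\bu\in\BF_q^{24}\\ \sum u_i=\sum u_iy_i=\sum u_iy_i^2=0}}\ \prod_{i=1}^{24}\kappa_q(u_i).
\end{equation*}
The conditions on $\bu$ define a linear space for each $\by$. So $T_q$ is of the kind considered in Lemma \ref{lem:strat}, with $G_1=\prod(1+u_i)$ and $G_2=\prod(1-u_i)$. By \eqref{eq:eighth}, the hypothesis of that lemma holds with $m=4$ and $A=36+72=108$. Consequently, for $1\le Y\le p^{1/8}$,
\begin{equation*}
\sum_{1\le y_1,\dots,y_{24}\le Y}|\Sigma_p(\by)|\ll p^{-9}\max_{0\le d\le24}Y^dp^{(108-d)/8}=p^{9/2}.
\end{equation*}
Proposition \ref{prop:moment} follows on expanding the $24$th power.

\section{Application of the Poisson summation}

For $v=(m,j)\in\BR^2$ put $Q(v)=mj$, and give $\BR^2$ the Euclidean norm
\begin{equation}\label{eq:norm}
|v|^2=\frac{m^2}{2N^2}+\frac{N^2}2\Big(\frac jp-2\alpha m\Big)^2 .
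\end{equation}
From now on all lengths and areas refer to this norm. The lattice $\BZ^2$ has covolume $1/(2p)$. Let $b$ be a shortest non-zero vector in $\BZ^2$ and put $\lambda=|b|$. By Minkowski's theorem, and by considering the cases $m\ne0$ and $m=0$ in \eqref{eq:norm}, we have
\begin{equation}\label{eq:lambda}
\min\{1/N,\,N/p\}\ll\lambda\ll p^{-1/2}.
\end{equation}

\begin{prop}\label{prop:identity}
Let $v_0=(2M,\,2p(2\alpha M+\beta))$ and $W(v)=e^{-\pi|v-v_0|^2}$. Then
\begin{equation}\label{eq:identity}
|S(N)|^2=\frac N{\sqrt{2p}}\,\mathcal S+\frac{\chi(-1)N}{\sqrt2}\sum_{v\in p\BZ^2}W(v),
\end{equation}
where
\begin{equation}\label{eq:calS}
\mathcal S=\sum_{v\in\BZ^2}(-1)^{Q(v)}K(Q(v))\,W(v).
\end{equation}
The last term in \eqref{eq:identity} is $O(N+N^2/p)$.
\end{prop}

\begin{proof}
Expand $|S(N)|^2$ as a sum over $n$ and $n'$, and write $n'=m-n$. Then
\begin{equation*}
|S(N)|^2=\sum_{m\in\BZ}e^{-\pi(m-2M)^2/(2N^2)}\sum_{n\in\BZ}\chi(n)\overline\chi(m-n)\,g_m(n-m/2),
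\end{equation*}
with $g_m(x)=e(2(\alpha m+\beta)x)\,e^{-2\pi x^2/N^2}$. By the Poisson summation modulo $p$, the inner sum equals
\begin{equation*}
\frac N{\sqrt2\,p}\sum_{j\in\BZ}e\Big(-\frac{mj}{2p}\Big)e^{-\pi N^2(j/p-2\alpha m-2\beta)^2/2}\sum_{x\in\BF_p}\chi(x)\overline\chi(m-x)e\Big(\frac{jx}p\Big).
\end{equation*}
The substitution $x=\overline2(m+h)$ turns the complete sum into
\begin{equation*}
\psi(mj)\sum_{h\in\BF_p}\chi(m+h)\overline\chi(m-h)\psi(jh).
\end{equation*}
If $p\nmid m$, put $h=mu$ to see that the $h$-sum is $\sqrt p\,K(mj)$. If $p\mid m$, the $h$-sum is $\chi(-1)\sum_{h\ne0}\psi(jh)$. By \eqref{eq:K0} this is again $\sqrt p\,K(mj)$, except for an extra term $\chi(-1)p$ when $p\mid j$. Moreover, taking $\overline 2=(p+1)/2$, we have
\begin{equation*}
\psi(mj)\,e\Big(-\frac{mj}{2p}\Big)=(-1)^{mj}.
\end{equation*}
This gives \eqref{eq:identity}, where the sum over $p\BZ^2$ is understood to carry the same sign $(-1)^{Q(v)}$ as in \eqref{eq:calS}. The sign plays no role in that term. Indeed, since $N\ge1$, the sum of $W(m,j)$ over $j\in p\BZ$ is $O(e^{-\pi(m-2M)^2/(2N^2)})$, and summing over $m\in p\BZ$ gives $O(1+N/p)$.
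\end{proof}

\section{Application of the shift and the H\"older inequality}

It remains to estimate $\mathcal S$. We shall prove the following.

\begin{prop}\label{prop:S}
We have $\mathcal S\ll p^{1-1/96}\log p+\lambda^{-1}p^{-1/2}$.
\end{prop}

The points of $\BZ^2$ lie on lines parallel to $b$. Consecutive points on a line are at distance $\lambda$, and consecutive lines are at distance $1/(2p\lambda)$. We argue according to the size of $\lambda$.

\subsection{The case of a short vector}

Suppose that $\lambda\le p^{-9/16}$. Split each line into two progressions $\{v+2tb:t\in\BZ\}$. On such a progression the sign $(-1)^{Q}$ is constant, and
\begin{equation*}
W(v+2tb)=e^{-\pi\delta^2}e^{-4\pi\lambda^2(t-t_0)^2}
\end{equation*}
for some real $t_0$, where $\delta$ is the distance from $v_0$ to the line.

Modulo $p$, the polynomial $Q(v+2tb)$ is a product of two polynomials of degree at most one in $t$. At least one of them is non-constant, because $b$ is primitive. So the product is not a non-zero constant, and Lemma \ref{lem:line} applies. By the Poisson summation modulo $p$, the progression contributes
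\begin{equation*}
\ll e^{-\pi\delta^2}\,\frac{\sqrt p}{p\lambda}\sum_{c\in\BZ}e^{-\pi c^2/(2p\lambda)^2}\ll e^{-\pi\delta^2}\,\frac{1+p\lambda}{\lambda\sqrt p}.
\end{equation*}
The sum of $e^{-\pi\delta^2}$ over all the lines is $O(1+p\lambda)$. Hence
\begin{equation*}
\mathcal S\ll\lambda^{-1}p^{-1/2}+\lambda p^{3/2}\le\lambda^{-1}p^{-1/2}+p^{15/16},
\end{equation*}
which proves Proposition \ref{prop:S} in this case.

\subsection{The set of shifts}

From now on let $\lambda>p^{-9/16}$. Then $\BZ^2$ has a fundamental domain of diameter $O(p^{-7/16})$. So every disc of radius $r\ge p^{-1/4}$ contains $\asymp pr^2$ points of $\BZ^2$, and likewise of $2\BZ^2$. Put
\begin{equation*}
Y=\lfloor p^{1/8}\rfloor,\qquad\rho=2/Y,\qquad\mathcal W=\{w\in2\BZ^2:\ |w|\le1/Y,\ p\nmid Q(w)\}.
\end{equation*}
A sublattice of index $p$ in $\BZ^2$ has covolume $1/2>\rho^2$. Therefore
\begin{equation}\label{eq:collinear}
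\text{its vectors of length at most $\rho$ lie on one line through the origin.}
\end{equation}

\begin{lem}\label{lem:energy}
We have $|\mathcal W|\asymp p^{3/4}$, and
\begin{equation*}
E=\#\{(w,w')\in\mathcal W^2:\ Q(w)\equiv Q(w')\ (\mathrm{mod}\ p)\}\ll p^{3/4}\log p .
\end{equation*}
\end{lem}

\begin{proof}
The vectors with $p\mid Q(w)$ lie in two sublattices of index $p$. By \eqref{eq:collinear}, only $O(1+\rho/\lambda)=O(p^{7/16})$ of them have length at most $\rho$. This gives the first assertion.

The pairs with $w'=\pm w$ contribute $O(p^{3/4})$ to $E$. For any other pair write
\begin{equation*}
w-w'=ax,\qquad w+w'=cz,
\end{equation*}
with primitive $x,z\in\BZ^2$ and positive integers $a\le\rho/|x|$ and $c\le\rho/|z|$. Note that $a,c<p$. With $B(x,z)=x_1z_2+x_2z_1$, we have
\begin{equation*}
2(Q(w)-Q(w'))=ac\,B(x,z),
\end{equation*}
and hence $p\mid B(x,z)$. By \eqref{eq:collinear}, each of $x$ and $z$ then determines the other up to sign. Moreover $z\ne\pm x$. For otherwise $p\mid Q(x)$ and $2w$ is a multiple of $x$, which contradicts $p\nmid Q(w)$.

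Each pair $(x,z)$ accounts for at most $\rho^2/(|x||z|)$ pairs $(w,w')$. There are $O(1)$ pairs $(x,z)$ in which one member is $\pm b$. They contribute $O(p\rho^2)$, since $|x||z|\ge1/(2p)$ for independent lattice vectors.

A primitive vector other than $\pm b$ has length at least $\max\{\lambda,1/(2p\lambda)\}$. For $r$ at least this large, the disc of radius $r$ about the origin contains $\ll(1+r/\lambda)(1+rp\lambda)\ll pr^2$ lattice points. Using $2/(|x||z|)\le|x|^{-2}+|z|^{-2}$ and a dyadic decomposition, we see that the remaining pairs contribute
\begin{equation*}
\ll\rho^2\sum_{\substack{x\ \text{primitive}\\ x\ne\pm b,\ |x|\le\rho}}\frac1{|x|^2}\ll p\rho^2\log p .
\end{equation*}
Since $p\rho^2\asymp p^{3/4}$, the lemma follows.
\end{proof}

\subsection{Estimate for $\mathcal S$}

In \eqref{eq:calS} replace $v$ by $v+yw$, and average over $1\le y\le Y$ and $w\in\mathcal W$. The sign is unchanged because $w\in2\BZ^2$. Thus
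\begin{equation*}
\mathcal S=\frac1{Y|\mathcal W|}\sum_{v\in\BZ^2}(-1)^{Q(v)}\sum_{w\in\mathcal W}\ \sum_{y=1}^YK(Q(v+yw))\,W(v+yw).
\end{equation*}
Let $W^*(v)=e^{-|v-v_0|^2}$. For real $y\in[0,Y]$ we have $|yw|\le1$, so
\begin{equation*}
W(v+yw)\ll W^*(v),\qquad\frac{\partial}{\partial y}W(v+yw)\ll\frac{W^*(v)}Y .
\end{equation*}
Partial summation in $y$ now gives
\begin{equation}\label{eq:shifted}
\mathcal S\ll\frac1{Y|\mathcal W|}\max_{1\le Y'\le Y}\sum_{P\in\mathcal P_p}\nu(P)\bigg|\sum_{1\le y\le Y'}K(P(y))\bigg|.
\end{equation}
Here $\nu(P)$ is the sum of $W^*(v)$ over those $(v,w)\in\BZ^2\times\mathcal W$ for which $Q(v+yw)\equiv P(y)\ (\mathrm{mod}\ p)$ as polynomials in $y$.

\begin{lem}\label{lem:nu}
We have $\sum_P\nu(P)\ll p^{7/4}$ and $\sum_P\nu(P)^2\ll p^{7/4}\log p$.
\end{lem}

\begin{proof}
The first bound follows from $\sum_vW^*(v)\ll p$ and Lemma \ref{lem:energy}. For the second, note that
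\begin{equation*}
Q(v+yw)\equiv Q(w)\,(y+v_1\overline{w}_1)(y+v_2\overline{w}_2)\pmod p .
\end{equation*}
Suppose that $(v,w)$ and $(v',w')$ give the same polynomial. Then $Q(w)\equiv Q(w')$. Comparing roots, we see that for given $v,w,w'$ the vector $v'$ lies in at most two classes modulo $p$. Distinct points of one class are at distance at least $p\lambda\ge1$, so the sum of $W^*(v')$ over a class is $O(1)$. Hence $\sum_P\nu(P)^2\ll pE$, and Lemma \ref{lem:energy} completes the proof.
\end{proof}

Apply the H\"older inequality to \eqref{eq:shifted}, with exponents $24/22$, $24$ and $24$. By Lemma \ref{lem:nu} and Proposition \ref{prop:moment},
\begin{align*}
\mathcal S&\ll p^{-7/8}\Big(\sum_P\nu(P)\Big)^{22/24}\Big(\sum_P\nu(P)^2\Big)^{1/24}\big(p^{9/2}\big)^{1/24}\\
&\ll p^{-\frac{84}{96}+\frac{161}{96}+\frac{18}{96}}\log p=p^{\frac{95}{96}}\log p .
\end{align*}
This completes the proof of Proposition \ref{prop:S}.

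\subsection{Conclusion}

By \eqref{eq:lambda}, we have $N/(p\lambda)\ll1+N^2/p$. So Propositions \ref{prop:identity} and \ref{prop:S} yield
\begin{equation}\label{eq:final}
|S(N)|^2\ll Np^{1/2-1/96}\log p+N^2/p,
\end{equation}
uniformly in $\alpha$, $\beta$ and $M$.

To pass to the sharp cut-off, let $c(n)=e^{\pi(n-M)^2/N^2}$ for $M<n\le M+N$, and $c(n)=0$ otherwise. By partial summation,
\begin{equation*}
\widehat c(\theta)=\sum_nc(n)e(-n\theta)\ll\min\{N,\|\theta\|^{-1}\}.
\end{equation*}
Indicating the dependence on $\beta$, we have
\begin{equation*}
S^\sharp(N;\beta)=\int_0^1\widehat c(\theta)\,S(N;\beta+\theta)\,\mathrm d\theta .
\end{equation*}
Since $\int_0^1|\widehat c(\theta)|\,\mathrm d\theta\ll\log2N$, Theorem \ref{thm:main} follows from \eqref{eq:final}.

For Corollary \ref{cor:phase} we may assume that $L=NT^{-1/3}\ge1$, the bound being trivial otherwise. Divide $(M,M+N]$ into $O(T^{1/3})$ intervals of length at most $L$. On each of them, $f$ differs from its quadratic Taylor polynomial by a function of total variation $O(1)$. By partial summation and Theorem \ref{thm:main}, each interval contributes $O\big((L^{1/2}p^{1/4-1/192}+Lp^{-1/2})(Np)^\eps\big)$. Adding these contributions proves the corollary.

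\section{Proof of the result on primitive roots}\label{sec:roots}

On $\BR/\BZ$ let $F=\eta^{-1}\,\mathbf 1_{[-\eta/2,\eta/2]}*\mathbf 1_{[-3\eta/2,3\eta/2]}$. This function is non-negative, equals $1$ for $\|x\|\le\eta$, and vanishes for $\|x\|\ge2\eta$. By the Cauchy inequality and Parseval's identity, $\sum_k|\widehat F(k)|\le\sqrt3$.

Put $F_n=F(\alpha n^2+\beta n+\gamma)$. Expand $F$ in its Fourier series and apply Theorem \ref{thm:main} to each term. For every non-principal $\chi$ this gives
\begin{equation*}
\sum_{1\le n<p}\chi(n)F_n\ll_\eps p^{143/192+\eps/3}.
\end{equation*}
The indicator function of the primitive roots is
\begin{equation*}
\frac{\varphi(p-1)}{p-1}\sum_{d\mid p-1}\frac{\mu(d)}{\varphi(d)}\sum_{\chi\ \text{of order}\ d}\chi(n).
\end{equation*}
Since $p-1$ has $O_\eps(p^{\eps/3})$ divisors, it follows that
\begin{equation*}
\frac{p-1}{\varphi(p-1)}\sum_{\substack{1\le n<p\\ n\ \text{primitive root}}}F_n\ge|\mathcal B(\eta)|-O_\eps\big(p^{143/192+2\eps/3}\big).
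\end{equation*}
The right-hand side is positive for large $p$, and Theorem \ref{thm:roots} follows.

\appendix

\section{Stratification}

The lemma below is a form of Xu's principle \cite{Xu}; a version for general trace functions is given in \cite{FKMS}. We include a proof to show that the constants do not depend on $p$ or $\chi$.

Fix polynomials $F_1,\dots,F_r,G_1,G_2\in\BZ[\by,\bu]$, where $\by=(y_1,\dots,y_n)$ and $\bu=(u_1,\dots,u_k)$. Let $X$ be the scheme defined by $F_1=\dots=F_r=0$ and $G_1G_2\ne0$. Let $\pi:X\to\BA^n$ be the projection to $\by$, and assume that its fibres $X_\by$ are smooth. Put
\begin{equation*}
T_q(\by)=\sum_{\bu\in X_\by(\BF_q)}\chi_q(G_1(\by,\bu))\,\overline\chi_q(G_2(\by,\bu)).
\end{equation*}
This is the trace function of $R\pi_!\SL$, where $\SL=\SL_{\chi(G_1/G_2)}$. We use three standard facts.

(a) Suppose that, over a smooth base, $X$ is the complement of a relative normal crossing divisor in a smooth proper scheme. Then the sheaves $R^i\pi_!\SL$ are lisse on that base, because $\SL$ is tame; see \cite[\S4.7]{Katz-SE}.

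(b) The sum over $i$ of $\dim H^i_c(X_{\by}\otimes\overline\BF_p,\SL)$ is bounded in terms of $k$, $r$ and the degrees of the polynomials; see \cite[Theorem 12]{Katz-Betti}.

(c) The sheaves $R^i\pi_!\SL$ are mixed of integer weights, and the irreducible constituents of a mixed lisse sheaf on a smooth connected variety are pure. For a lisse sheaf of weight $w$, the group $H^i_c$ has weights at most $w+i$. See \cite[3.3.1, 3.4.1]{Deligne}.

\begin{lem}\label{lem:strat}
Let $p$ be sufficiently large in terms of the polynomials, let $m\ge1$ be an integer, and let $A$ be real. Suppose that
\begin{equation}\label{eq:hyp}
\sum_{\by\in\BF_q^n}|T_q(\by)|^{2m}=O(q^A)
\end{equation}
as $q\to\infty$ through the powers of $p$. Then, for $1\le Y\le p$,
\begin{equation*}
\sum_{1\le y_1,\dots,y_n\le Y}|T_p(\by)|\ll\max_{0\le d\le n}Y^d\,p^{(A-d)/(2m)},
\end{equation*}
where the implied constant depends only on the polynomials.
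\end{lem}

\begin{proof}
Consider an irreducible subvariety of $\BA^n_\BQ$. By Hironaka's theorem, the fibre of $\pi$ over its generic point is the complement of a normal crossing divisor in a smooth projective variety. By spreading out and Noetherian induction, we obtain an integer $D\ge1$ and a finite partition of $\BA^n_{\BZ[1/D]}$ into locally closed strata with the following properties: each stratum is smooth of constant relative dimension over $\BZ[1/D]$, and the hypothesis of (a) holds over it. The partition depends only on the polynomials.

Let $p>D$, and fix a stratum of relative dimension $d$. Its reduction modulo $p$ lies in a variety of dimension $d$ and bounded degree. By the Schwartz--Zippel bound, it contains $O(Y^d)$ points of the box $[1,Y]^n$. So it suffices to prove that
\begin{equation}\label{eq:pointwise}
T_p(\by)\ll p^{(A-d)/(2m)}
\end{equation}
at each $\BF_p$-point $\by$ of the stratum.

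Let $Z$ be the connected component of the reduction which contains $\by$. It is smooth and geometrically connected. By (a) and (c), we may write
\begin{equation*}
\sum_i(-1)^i[R^i\pi_!\SL]=\sum_\sigma c_\sigma[\sigma]
\end{equation*}
in the Grothendieck group of lisse sheaves on $Z$, with distinct irreducible pure sheaves $\sigma$ and non-zero integers $c_\sigma$. If this sum is empty, then $T_p(\by)=0$. Otherwise, let $w$ be the largest weight which occurs. By (b),
\begin{equation}\label{eq:weight}
T_p(\by)\ll p^{w/2}.
\end{equation}

Let $\sigma$ and $\sigma'$ have weight $w$, with trace functions $t_\sigma$ and $t_{\sigma'}$, and let $q=p^\nu$. By the trace formula and (c),
\begin{equation*}
q^{-d-w}\sum_{z\in Z(\BF_q)}t_\sigma(z)\overline{t_{\sigma'}(z)}=\operatorname{Tr}(\mathrm{Fr}^\nu\mid V_{\sigma,\sigma'})+o(1)\qquad(\nu\to\infty),
\end{equation*}
where $V_{\sigma,\sigma'}$ is the space of geometric coinvariants of $\sigma\otimes\sigma'^\vee$. This tensor product is semisimple and pure of weight $0$. Hence Frobenius acts semisimply on $V_{\sigma,\sigma'}$, with eigenvalues of modulus one. By Schur's lemma, the eigenvalue $1$ occurs once if $\sigma=\sigma'$, and does not occur otherwise. The sheaves of lower weight contribute $o(1)$. Therefore the Ces\`aro means in $\nu$ of
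\begin{equation*}
q^{-d-w}\sum_{z\in Z(\BF_q)}|T_q(z)|^2
\end{equation*}
tend to the sum of $c_\sigma^2$ over the $\sigma$ of weight $w$, which is at least $1$.

Since $|Z(\BF_q)|=O(q^d)$, the H\"older inequality shows that $\sum_{z\in Z(\BF_q)}|T_q(z)|^{2m}\gg q^{d+mw}$ for infinitely many $q$. Comparing with \eqref{eq:hyp}, we get $d+mw\le A$. Together with \eqref{eq:weight}, this proves \eqref{eq:pointwise}.
\end{proof}

\end{document}
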